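\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}

\title[Minimal Taylor resolutions: a short proof]{Golodness, polyhedral products and minimal Taylor resolutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iriye and Kishimoto proved that four properties coincide for a simplicial complex $K$ with a minimal Taylor resolution: $K$ is Golod; its minimal non-faces meet pairwise; its moment-angle complex has the homotopy type of a wedge of spheres; the Bahri-Bendersky-Cohen-Gitler decomposition of $\Z_K(C\underline{X},\underline{X})$ holds without a suspension. We give a short, self-contained proof. We cover the polyhedral product by two explicit subspaces, deform the gluing map to a constant by contracting the coordinates in three steps, and induct on the number of minimal non-faces.
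\end{abstract}

\maketitle

\baselineskip 17pt


\section{Introduction}

A ring is Golod when its Poincar\'e series attains Serre's upper bound, and by \cite{G} this can be read off from the operations on its Koszul homology. For Stanley-Reisner rings the vanishing of these operations often has a topological reason, and this paper concerns a class for which it always does. Fix a non-zero commutative ring $\Bbbk$ and a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$, and write $v_I=\prod_{i\in I}v_i$. The Stanley-Reisner ring $\Bbbk[K]$ is the quotient of $\Bbbk[v_1,\ldots,v_m]$ by the monomials $v_I$ with $I\notin K$. Its Koszul algebra is the differential graded algebra
$$R(K)=\Lambda[u_1,\ldots,u_m]\otimes\Bbbk[K],\qquad|u_i|=1,\quad|v_i|=2,\quad du_i=v_i,$$
whose cohomology is $\mathrm{Tor}_{\Bbbk[v_1,\ldots,v_m]}(\Bbbk[K],\Bbbk)$.

\begin{definition}
We call $\Bbbk[K]$ Golod if every product and every higher Massey product of positive degree classes in $H^*(R(K))$ is trivial.
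\end{definition}

Topology enters through the moment-angle complex $\Z_K$, whose cohomology was identified with $H^*(R(K))$ by Baskakov, Buchstaber and Panov \cite{BBP}. It is a special case of the polyhedral product $\Z_K(C\underline{X},\underline{X})$, which Bahri, Bendersky, Cohen and Gitler \cite{BBCG} split into a wedge after one suspension. Iriye and Kishimoto determined when this suspension can be removed, provided that the Taylor resolution is minimal. The notation is explained in Sections 2 and 3.

\begin{theorem}[Iriye and Kishimoto \cite{IK2}]
\label{main}
If the Taylor resolution of $\Bbbk[K]$ is minimal, then each of the following conditions implies the others:
\begin{enumerate}
\item $\Bbbk[K]$ is Golod;
\item any two minimal non-faces of $K$ meet;
\item $\Z_K$ has the homotopy type of a wedge of spheres;
\item every sequence $\underline{X}=\{X_i\}_{i\in[m]}$ of pointed spaces satisfies
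$$\Z_K(C\underline{X},\underline{X})\simeq\bigvee_{\emptyset\ne I\subset[m]}|\Sigma K_I|\wedge\widehat{X}^I.$$
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (2) $\Rightarrow$ (4), and the only earlier proof of it that we know is the one in \cite{IK2}. That proof rests on the theory of fat wedge filtrations \cite{IK1}, which reduces the problem to the triviality of certain attaching maps in the real moment-angle complex. These maps are then analysed by means of a normal form for $K$, auxiliary joins of boundaries of simplices, and James' retractile subcomplexes.

Our purpose is to give a direct proof. Minimality of the Taylor resolution provides a vertex that lies in only one minimal non-face. Such a vertex determines a cover of $\Z_K(C\underline{X},\underline{X})$ by two subspaces, and condition (2) makes the gluing map null homotopic (Proposition \ref{splitting}). The right-hand side of (4) splits in the same way, so an induction completes the proof. No theorem on polyhedral products is quoted, not even those of \cite{BBP,BBCG}. We need only the Taylor resolution, the K\"unneth formula, the invariance of Massey products under quasi-isomorphisms, and textbook facts on cofibrations.

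\begin{remark}
\begin{enumerate}
\item Inductive pushout arguments for polyhedral products are due to Grbi\'c and Theriault \cite{GT}, and Hao, Sun and Theriault \cite{HST} applied one to complexes with exactly two minimal non-faces. The closest precedent for Proposition \ref{splitting} is \cite[Theorem 3.2]{ST}, where Stanton and Theriault split off a half-smash product upon removing a suitable maximal face. In our case all faces containing a given face are removed from a cone. A half-smash product also supplies the crucial suspension in \cite{IK2}.
\item We claim no novelty for the easy implications. Our deduction of (2) from (1) or (3) follows \cite{IK2}. The proof of (2) $\Rightarrow$ (1) is a multidegree argument of a familiar kind; compare J\"ollenbeck \cite{J} and the finite quotient of $R(K)$ used in \cite{BBP}. Frankhuizen \cite{F} characterized Golodness algebraically for the larger class of rooted monomial rings.
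\end{enumerate}
\end{remark}

Simplicial complexes contain the empty face and are allowed to have ghost vertices. Spaces are compactly generated and weak Hausdorff, with non-degenerate basepoints; pointed CW complexes are examples.


\section{Minimal Taylor resolutions}

This section translates minimality into combinatorics, introduces the two smaller complexes used in the induction, and proves (1) $\Leftrightarrow$ (2).

Denote the minimal non-faces of $K$ by $N_1,\ldots,N_r$, and put $N_T=\bigcup_{i\in T}N_i$ for $T\subset[r]$. The Taylor resolution of $\Bbbk[K]$ is the free resolution over $\Bbbk[v_1,\ldots,v_m]$ with basis $\{w_T\}_{T\subset[r]}$ and differential
$$dw_T=\sum_{i\in T}\pm v_{N_T-N_{T-i}}\,w_{T-i}.$$
It is minimal if none of these coefficients is $\pm1$. Call a vertex \emph{private} if it lies in exactly one minimal non-face.

\begin{lemma}[Ayzenberg \cite{A}]
\label{private}
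The Taylor resolution is minimal if and only if every minimal non-face contains a private vertex.
\end{lemma}

\begin{proof}
A coefficient is $\pm1$ exactly when $N_i\subset N_{T-i}$. For a given $i$, this happens for some $T\ni i$ if and only if it happens for $T=[r]$.
\end{proof}

For $I\subset[m]$, let $K_I$ be the complex on $I$ formed by the faces of $K$ contained in $I$, and let $\Delta^I$ be the full simplex on $I$. Given a minimal non-face $N$ and a private vertex $a\in N$, we put
\begin{equation}
\label{MDL}
M=N-a,\qquad D=K_{[m]-a},\qquad L=\{\tau\subset[m]-N\mid\tau\cup M\in K\}.
\end{equation}
Thus $D$ is the deletion of $a$, and $L$ is the link of the face $M$, regarded as a complex on $[m]-N$.

\begin{lemma}
\label{faces}
\begin{enumerate}
\item Let $\sigma\in K$. If $M\not\subset\sigma$, then $\sigma\cup a\in K$. If $M\subset\sigma$, then $a\notin\sigma$ and $\sigma-M\in L$.
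\item If $K$ has a minimal Taylor resolution, then so do $D$ and $L$. Their minimal non-faces are respectively the sets $N_i$ and the sets $N_i-N$, for $N_i\ne N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $N$ is the only minimal non-face containing $a$, and the second because $N\notin K$.

(2) The claims about $D$ are clear from Lemma \ref{private}. A set $\tau\subset[m]-N$ is a non-face of $L$ if and only if it contains $N_i-M=N_i-N$ for some $N_i\ne N$. A private vertex of $N_i$ lies in $N_i-N$ and in no other set of this form. Hence these sets are the minimal non-faces of $L$, and each has a private vertex.
\end{proof}

\begin{proposition}
\label{algebra}
Let $K$ have a minimal Taylor resolution. Then $\Bbbk[K]$ is Golod if and only if any two minimal non-faces meet.
\end{proposition}

\begin{proof}
Suppose that $N,N'$ are disjoint minimal non-faces. By Lemma \ref{private}, their union contains no third minimal non-face, so
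\begin{equation}
\label{join}
K_{N\cup N'}=\partial\Delta^N*\partial\Delta^{N'}.
\end{equation}
Setting $u_i=v_i=0$ for $i\notin N\cup N'$ therefore retracts $R(K)$ onto its subalgebra $R(\partial\Delta^N)\otimes R(\partial\Delta^{N'})$. By the Taylor resolution, the cohomology of each factor is free on $1$ and one class of positive degree. The product of these two classes is non-zero by the K\"unneth formula, so $\Bbbk[K]$ is not Golod.

Conversely, suppose that any two minimal non-faces meet, so that any two non-faces meet. Grade $R(K)$ by $\mathbb{N}^m$, with $u_i$ and $v_i$ in the $i$-th unit multidegree. Computing Tor from the Taylor resolution shows that cohomology occurs only in multidegrees that are characteristic vectors of sets $N_T$. Let $R'\subset R(K)$ be the sum of the components whose multidegree is zero or has a non-face as its support. Let $R''\subset R'$ be the sum of those components in which some entry of the multidegree exceeds $1$. Then $R'$ is a differential subalgebra, $R''$ is a differential ideal of $R'$, and
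$$R(K)\longleftarrow R'\longrightarrow R'/R''$$
are quasi-isomorphisms, since only acyclic summands are discarded. As any two non-faces meet, elements of positive degree multiply to zero in $R'/R''$. So all products and Massey products of positive degree classes vanish for $R'/R''$. Quasi-isomorphisms of differential graded algebras identify Massey products \cite{M}, so they also vanish for $R(K)$.
\end{proof}


\section{Polyhedral products}

This section contains the splitting on which the proof rests. Let $\underline{X}=\{X_i\}_{i\in[m]}$ be a sequence of pointed spaces and let $CX_i\supset X_i$ be the reduced cones. For $x\in\prod_{i\in[m]}CX_i$, put $\supp(x)=\{i\mid x_i\notin X_i\}$. The polyhedral product is
$$\Z_K(C\underline{X},\underline{X})=\Big\{x\in\prod_{i\in[m]}CX_i\ \Big|\ \supp(x)\in K\Big\},$$
and we abbreviate it to $\Z(K)$. The moment-angle complex $\Z_K$ is the case in which every $X_i$ is $S^1$.

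We identify $\Z(K_I)$ with the set of points of $\Z(K)$ whose coordinates outside $I$ are basepoints. Replacing those coordinates by basepoints is a retraction $\Z(K)\to\Z(K_I)$. We write $\widehat{X}^I=\bigwedge_{i\in I}X_i$, with $\widehat{X}^\emptyset=S^0$, and $Y_+$ denotes $Y$ with a disjoint basepoint added. The following facts are standard.

\begin{lemma}
\label{standard}
Let $Y=A\cup B$, where $A$ and $B$ are closed subspaces containing the basepoint and $A\cap B\to B$ is a cofibration. Put $Q=B/(A\cap B)$.
\begin{enumerate}
\item If $A\to Y$ has a left homotopy inverse, then $\Sigma Y\simeq\Sigma(A\vee Q)$.
\item If $A\cap B\to A$ is null homotopic, then $Y\simeq A\vee Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the cofiber sequence $A\to Y\to Q\to\Sigma A\to\Sigma Y$ the last map has a left homotopy inverse. So $Q\to\Sigma A$ is null homotopic, and its cofiber $\Sigma Y$ is equivalent to $\Sigma A\vee\Sigma Q$.

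(2) The space $Y$ is obtained by attaching $B$ to $A$ along $A\cap B$. Its homotopy type depends only on the homotopy class of the attaching map (cf. \cite[Proposition 0.18]{H}), and the constant map gives $A\vee Q$.
\end{proof}

\begin{proposition}
\label{splitting}
Let $N$ be a minimal non-face of $K$ with a private vertex $a$. Define $M,D,L$ by \eqref{MDL}, and put $P=\Sigma^{|M|}\widehat{X}^N$. Then
$$\Z(K)\qquad\text{and}\qquad\Z(D)\vee\big(P\wedge\Z(L)_+\big)$$
are homotopy equivalent after one suspension. If $N$ meets every minimal non-face, they are homotopy equivalent.
\end{proposition}

\begin{proof}
Consider the closed subspaces
\begin{align*}
A&=\{x\in\Z(K)\mid x_a=*\text{ or }x_i\in X_i\text{ for some }i\in M\},\\
B&=X_a\times\prod_{i\in M}CX_i\times\Z(L)
\end{align*}
of $\Z(K)$. If $x\in\Z(K)-A$, then $M\subset\supp(x)$, and so $x\in B$ by Lemma \ref{faces}(1). Thus $\Z(K)=A\cup B$. The intersection consists of the points of $B$ with $x_a=*$ or $x_i\in X_i$ for some $i\in M$. Hence $A\cap B\to B$ is a cofibration by the product theorem for cofibrations, and
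$$B/(A\cap B)=X_a\wedge\bigwedge_{i\in M}(CX_i/X_i)\wedge\Z(L)_+=P\wedge\Z(L)_+.$$
Fix a basepoint preserving contraction of each cone $CX_i$. We apply these contractions in three steps.

{\bf Step 1.} Contract the coordinate $x_a$. This keeps every $x\in A$ inside $A$. Indeed, if $x_a=*$ then $x$ does not move, and otherwise $M\not\subset\supp(x)$, so that $\supp(x)\cup a\in K$ by Lemma \ref{faces}(1). Thus $A$ deformation retracts onto $\Z(D)$. Since $\Z(D)$ is a retract of $\Z(K)$, Lemma \ref{standard}(1) gives the first assertion.

{\bf Step 2.} Step 1 has moved $A\cap B$ into the subspace $*\times\prod_{i\in M}CX_i\times\Z(L)$ of $A$. Within this subspace, contract the coordinates in $M$. Now all coordinates in $N$ are basepoints.

{\bf Step 3.} Suppose that $N$ meets every minimal non-face. Then $[m]-N$ is a face of $K$, so $A$ contains all points of $\prod_{i\in[m]}CX_i$ whose coordinates in $N$ are basepoints. We may therefore contract the remaining coordinates inside $A$.

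The three steps form a null homotopy of the inclusion $A\cap B\to A$, and Lemma \ref{standard}(2) gives the second assertion.
\end{proof}


\section{Proof of Theorem \ref{main}}

We begin by showing that the right-hand side of condition (4),
$$\W(K)=\bigvee_{\emptyset\ne I\subset[m]}|\Sigma K_I|\wedge\widehat{X}^I,$$
satisfies the same recursion as $\Z(K)$. Here $|\Sigma K_I|$ is the unreduced suspension of the geometric realization $|K_I|$. In particular it is $S^0$ when $K_I=\{\emptyset\}$.

\begin{lemma}
\label{recursion}
In the notation of Proposition \ref{splitting},
$$\W(K)\simeq\W(D)\vee\big(P\wedge(\W(L)\vee S^0)\big).$$
\end{lemma}

\begin{proof}
The summands with $a\notin I$ form $\W(D)$. If $a\in I$ and $M\not\subset I$, then $K_I$ is a cone with apex $a$ by Lemma \ref{faces}(1), and its summand is contractible. The remaining sets are $I=N\sqcup J$ with $J\subset[m]-N$, and we claim that
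$$|\Sigma K_I|\simeq\Sigma^{|M|}|\Sigma L_J|.$$
If $M=\emptyset$, then $K_I$ and $L_J$ have the same faces. If $M\ne\emptyset$, then Lemma \ref{faces}(1) shows that $K_I$ is the union of two cones: the star of $a$, which consists of the faces not containing $M$, and $\Delta^M*L_J$. They intersect in $\partial\Delta^M*L_J$, so $|K_I|$ is equivalent to the suspension of $|\partial\Delta^M*L_J|$, and the claim follows.

The summand of $I=N\sqcup J$ is therefore $P\wedge|\Sigma L_J|\wedge\widehat{X}^J$. The non-empty sets $J$ contribute $P\wedge\W(L)$, and $J=\emptyset$ contributes $P$.
\end{proof}

\begin{corollary}
\label{explicit}
If $K$ has a minimal Taylor resolution, then
$$\W(K)\simeq\bigvee_{\emptyset\ne T\subset[r]}\Sigma^{|N_T|-|T|}\widehat{X}^{N_T}.$$
\end{corollary}

\begin{proof}
For $r=0$ both sides are contractible. For $r\ge1$, apply Lemma \ref{recursion} with $N=N_r$. By Lemma \ref{faces}(2) and induction on $r$, the space $\W(D)$ gives the summands with $r\notin T$, and $P\wedge(\W(L)\vee S^0)$ gives those with $r\in T$.
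\end{proof}

\begin{theorem}
\label{decomposition}
If $K$ has a minimal Taylor resolution, then $\Sigma\Z(K)\simeq\Sigma\W(K)$. If in addition any two minimal non-faces meet, then $\Z(K)\simeq\W(K)$.
\end{theorem}

\begin{proof}
We induct on the number $r$ of minimal non-faces. For $r=0$, the complex $K$ is a full simplex and both spaces are contractible. For $r\ge1$, choose a minimal non-face $N$ and a private vertex $a\in N$. By Lemma \ref{faces}(2), the induction hypothesis applies to $D$ and $L$. In particular,
\begin{equation}
\label{link}
\Sigma(\Z(L)_+)\simeq\Sigma(\Z(L)\vee S^0)\simeq\Sigma(\W(L)\vee S^0).
\end{equation}
The first assertion now follows by comparing Proposition \ref{splitting} with Lemma \ref{recursion}.

Suppose that any two minimal non-faces of $K$ meet. The same is then true of $D$, so $\Z(D)\simeq\W(D)$. By Proposition \ref{splitting} and Lemma \ref{recursion}, it remains to see that
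$$P\wedge\Z(L)_+\simeq P\wedge(\W(L)\vee S^0).$$
If $M\ne\emptyset$, then $P$ is a suspension, and this follows from \eqref{link}. If $M=\emptyset$, then $N=\{a\}$ meets no other minimal non-face, so $r=1$. In this case $\Z(L)$ and $\W(L)$ are contractible, and both sides are equivalent to $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{algebra} gives (1) $\Leftrightarrow$ (2), and Theorem \ref{decomposition} gives (2) $\Rightarrow$ (4). If (4) holds, we take every $X_i$ to be $S^1$ and obtain from Corollary \ref{explicit} that
$$\Z_K\simeq\bigvee_{\emptyset\ne T\subset[r]}S^{2|N_T|-|T|},$$
which is (3). Finally, if $N,N'$ are disjoint minimal non-faces, then by \eqref{join} the space $\Z_K$ retracts onto
$$\Z_{\partial\Delta^N}\times\Z_{\partial\Delta^{N'}}=S^{2|N|-1}\times S^{2|N'|-1}.$$
It thus has a non-zero cup product of positive degree classes, which is impossible for a wedge of spheres. This proves (3) $\Rightarrow$ (2).
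\end{proof}


\end{document}
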